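\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}

\newtheorem{teo}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\pr}{\mathbf{P}}
\newcommand{\er}{\mathbf{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dd}{\mathrm{d}}
\numberwithin{equation}{section}

\title{\textbf{On conditioning a positive self--similar Markov process to hit 0: an elementary proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chaumont and Rivero showed that the pre-minimum part of a positive
self--similar Markov process, conditioned to have a small minimum,
converges to an $h$-transform that hits $0$ in a finite time. They
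argue separately according to whether Cram\'er's condition holds, and
when it does they rely on Cram\'er's estimate for L\'evy processes. We
give a single elementary proof, free of fluctuation theory and renewal
theory. It needs only the hypothesis under which the $h$-transform is
defined. We also give short proofs of their theorems on the
pre-minimum process given the minimum and on the limit of the
post-minimum process.
\end{abstract}

\noindent\textbf{MSC:} 60 G 18 (60 G 17, 60 G 51).

\section{Introduction}

A positive self--similar Markov process (pssMp) is a strong Markov
process $(X,\p_x)$ on $[0,\infty[$ for which there is an $\alpha>0$
such that, for all $c,x>0$,
\[
(cX_{tc^{-1/\alpha}},\,t\ge0)\ \text{ under }\p_x\ \text{ has law }\p_{cx}.
\]
By a theorem of Lamperti~\cite{la}, up to its hitting time $T_0$ of
$0$, such a process is a time change of $e^{\xi}$ for some L\'evy
process $(\xi,\pr)$. When $\xi$ drifts to $+\infty$, the process $X$
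has a positive overall minimum $I$, reached for the last time at an
instant $m$. We are interested in the path before $m$ when $I$ is
forced to be small.

For a stable process conditioned to stay positive, Chaumont's
decomposition~\cite{ch} shows that this path becomes the stable process
conditioned to hit $0$ continuously. Chaumont and Rivero~\cite{cr}
studied general pssMp under the hypothesis
\begin{itemize}
\item[\textbf{(H')}] the limit $\displaystyle
h(x)=\lim_{\epsilon\to0}\frac{\p_x(I<\epsilon)}{\p_1(I<\epsilon)}$
exists in $]0,\infty[$ for all $x>0$, and $h$ is not constant.
\end{itemize}
In that case $h(x)=x^{-\gamma}$ for some $\gamma>0$, and $h$ is
excessive. Write $\p^\downarrow_x$ for the $h$-transform of $\p_x$,
with $0$ as cemetery point. Their main result is the following
(Theorem~5 in~\cite{cr}; we refer throughout to the arXiv version).

\begin{fact}\label{fact}
Let $\xi$ be non-lattice, drift to $+\infty$ and not be a subordinator,
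and suppose that {\rm(H')} holds.
\begin{itemize}
\item[$(i)$] Under each $\p_x^\downarrow$, $T_0$ is a.s.\ finite, and
$X_{T_0-}=0$ a.s.\ if and only if Cram\'er's condition
$\er(e^{-\gamma\xi_1})=1$ holds.
\item[$(ii)$] Suppose also that either {\rm(a)}
$\er(e^{-\gamma\xi_1})=1$ and $\er(\xi_1^-e^{-\gamma\xi_1})<\infty$, or
{\rm(b)} $\er(e^{-\gamma\xi_1})<1$. Then, for $x>0$, $t\ge0$ and any
event $F$ in $\F_t=\sigma(X_s,s\le t)$,
\[
\lim_{\epsilon\to0}\p_x(F,\,t<m\mid I<\epsilon)=\p^\downarrow_x(F,\,t<T_0).
\]
\end{itemize}
\end{fact}

The difficulty in $(ii)$ is to take the limit of
$\p_{X_t}(I<\epsilon)/\p_x(I<\epsilon)$ under an expectation. In case
(a) this is done in~\cite{cr} with Cram\'er's estimate, due to Bertoin
and Doney~\cite{bd}, which rests on fluctuation theory and the renewal
theorem. The later treatment of real-valued self--similar processes by
Kyprianou, Rivero and Satitkanitkul~\cite{krs} also goes through an
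estimate of that type. In case (b), Chaumont and Rivero use Breiman's
lemma~\cite{br} and the finiteness of
$\int_0^\infty\e_x(X_t^{-\gamma-1})\dd t$, an integral which diverges
in case (a).

Our purpose is to show that Cram\'er's estimate and the division into
cases are both unnecessary. We keep the idea of integrating a negative
moment in time, but lower the exponent. The integral
$\int_0^\infty\e_x(X_t^{-q})\dd t$ is \emph{always} finite for
$1<q<\gamma+1$, by Jensen's inequality, and any moment of order
$q>\gamma$ is enough for dominated convergence. This settles almost
every $t$. Monotonicity in $t$ settles the others, since $T_0$ has no
atoms. (Exceptional times do occur, even in case (b); see
Remark~\ref{rem}.) We thus obtain Fact~\ref{fact} uniformly in $F$, and
without assuming (a), (b) or the non-lattice condition.

Section~\ref{prelim} fixes the notation, and Section~\ref{main}
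contains the whole proof. Section~\ref{compl}, which is not needed for
it, applies the Markov property at a fixed time to Theorems~3 and~4
of~\cite{cr}. The last section of~\cite{cr}, on processes that hit $0$
by a jump before any conditioning, is not considered here.

\section{Preliminaries on pssMp and their minimum}\label{prelim}

Raising $X$ to a power reduces everything to $\alpha=1$, which we
assume from now on. Let $(\xi,\pr)$ be a L\'evy process started at $0$,
defined on the canonical space with filtration $(\G_s)$. In the whole
paper $\xi$ has infinite lifetime, drifts to $+\infty$ and is not a
subordinator. In particular $\xi_1$ is not constant and
$\pr(\xi_1<0)>0$. In Lamperti's representation, $\p_x$ is the law of
\begin{equation}\label{lamperti}
X_t=x\exp\xi_{\tau(t/x)},\qquad\text{where $\tau$ is the inverse of }
A_s=\int_0^se^{\xi_u}\dd u .
\end{equation}
Thus $X$ is c\`adl\`ag, bounded away from $0$, and tends to $\infty$.
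With $X_{0-}=X_0$, put
\[
I=\inf_{s\ge0}X_s,\quad I_t=\inf_{s\le t}X_s,\quad J_t=\inf_{s\ge t}X_s,\quad
m=\sup\{s\ge0:X_s\wedge X_{s-}=I\}.
\]
The set defining $m$ is not empty. If $J_t<I_t$ it does not meet
$[0,t]$, and if it meets $]t,\infty[$ then $J_t=I$. Hence
\begin{equation}\label{incl}
\{J_t<I_t\}\subset\{t<m\}\subset\{J_t=I\}.
\end{equation}
Finally, let $g(r)=\p_1(I<r)$ for $r>0$. This function is
nondecreasing, and it is positive because $\pr(\xi_1<0)>0$. The scaling
and Markov properties give
\begin{equation}\label{markov}
\p_x(I<\epsilon)=g(\epsilon/x),\qquad
\p_x(J_t<\epsilon\mid\F_t)=g(\epsilon/X_t).
\end{equation}

\section{The pre-minimum process as the minimum tends to 0}\label{main}

In this section (H') is in force. By~(\ref{markov}), $h$ is
nonincreasing and $h(xy)=h(x)h(y)$. So there is a $\gamma>0$ such that
\begin{equation}\label{rv}
\lim_{\epsilon\to0}\frac{g(\epsilon/y)}{g(\epsilon)}=h(y)=y^{-\gamma},\qquad y>0.
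\end{equation}
We fix two numbers $p$ and $q$ with
\[
0<p<\gamma<q=p+1 .
\]
The second assertion of our first lemma is a form of Potter's
bound~\cite[Theorem~1.5.6]{bgt}; we include its proof.

\begin{lemma}\label{bounds}
$(i)$ We have $\er(e^{-\gamma\xi_1})=e^{-\kappa}$ with $\kappa\ge0$, and
$\er(e^{-p\xi_1})=e^{-c}$ with $c>0$.

\noindent$(ii)$ There is a $C<\infty$ such that
$g(\epsilon/y)\le C(1+y^{-q})g(\epsilon)$ for all $\epsilon,y>0$.
\end{lemma}

\begin{proof}
$(i)$ We have $g(\epsilon)\ge\pr(\inf_{s\ge1}e^{\xi_s}<\epsilon)
=\er(g(\epsilon e^{-\xi_1}))$. Dividing by $g(\epsilon)$ and applying
Fatou's lemma gives $\kappa\ge0$. Then $c>0$ by Jensen's inequality for
the strictly concave function $z\mapsto z^{p/\gamma}$.

$(ii)$ By~(\ref{rv}), there is an $r_0>0$ with $g(2r)\le2^qg(r)$ for
$r\le r_0$. The function $g_0(r)=g(r\wedge r_0)$ satisfies this
inequality for all $r>0$, and $g_0\le g\le g_0/g(r_0)$. By iteration,
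$g(\epsilon/y)\le(2/y)^qg(\epsilon)/g(r_0)$ for $y<1$. For $y\ge1$ we
have $g(\epsilon/y)\le g(\epsilon)$.
\end{proof}

We construct the $h$-transform from the classical Esscher transform
(see~\cite[Section~33]{sa}). This is the law $\pr^*$ with density
$e^{-\gamma\xi_s+\kappa s}$ with respect to $\pr$ on each $\G_s$. Under
it $\xi$ is a L\'evy process, and by optional stopping the formula for
the density remains valid at a stopping time $S$, on $\{S<\infty\}$.
Let $\pr^\downarrow$ be the law of $(\xi,\pr^*)$ killed at an
independent exponential time $\zeta$ of rate $\kappa$, with
$\zeta=\infty$ if $\kappa=0$. Then
\[
\pr^\downarrow(G,\,S<\zeta)=\er(e^{-\gamma\xi_S};\,G,\,S<\infty),\qquad G\in\G_S .
\]
Let $\p_x^\downarrow$ be the law of the pssMp obtained from
$(\xi,\pr^\downarrow)$ by~(\ref{lamperti}), sent to $0$ at time
$T_0=xA_\zeta$. The choice $S=\tau(t/x)$ gives
\begin{equation}\label{htr}
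\p^\downarrow_x(F,\,t<T_0)=x^\gamma\,\e_x(X_t^{-\gamma};F),\qquad F\in\F_t .
\end{equation}
So $h$ is excessive and $\p^\downarrow_x$ is the $h$-transform of
Fact~\ref{fact}.

The next lemma is known: see Bertoin, Lindner and Maller~\cite{blm},
who adapt an argument of Grincevi\v{c}ius, and~\cite{prs} for the
killed case. Here the classical device of looking at a largest atom
proves it in a few lines.

\begin{lemma}\label{atoms}
For every $u\in\,]0,\infty[$ we have $a(u):=\p^\downarrow_1(T_0=u)=0$.
\end{lemma}

\begin{proof}
Otherwise, since $\sum_ua(u)\le1$, the function $a$ attains a positive
maximum at finitely many points. Let $u$ be the smallest of them. For
$0<s<u$, the Markov and scaling properties of $\p^\downarrow$
and~(\ref{htr}) give
\[
a(u)=\e_1\Big(X_s^{-\gamma}\,a\Big(\frac{u-s}{X_s}\Big)\Big),
\qquad\text{while}\qquad\e_1(X_s^{-\gamma})\le1 .
\]
Hence, $\p_1$-a.s., $(u-s)/X_s$ is also a maximum point of $a$, so it is
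at least $u$. Therefore $I\le X_s\le1-s/u$. Letting $s\uparrow u$
contradicts $I>0$.
\end{proof}

We can now state and prove the main result, which contains
Fact~\ref{fact}.

\begin{teo}\label{teomain}
Suppose that {\rm(H')} holds, and let $x>0$.
\begin{itemize}
\item[$(i)$] Under $\p^\downarrow_x$, $T_0<\infty$ a.s. If
$\er(e^{-\gamma\xi_1})=1$ then $X_{T_0-}=0$ a.s., and otherwise
$X_{T_0-}>0$ a.s.
\item[$(ii)$] For every $t\ge0$,
\[
\lim_{\epsilon\to0}\ \sup_{F\in\F_t}
\big|\p_x(F,\,t<m\mid I<\epsilon)-\p^\downarrow_x(F,\,t<T_0)\big|=0 .
\]
\end{itemize}
\end{teo}

\noindent\textit{Proof of part $(i)$.} We work under $\pr^\downarrow$.
If $\kappa>0$ then $\zeta<\infty$, so $T_0=xA_\zeta<\infty$ and
$X_{T_0-}=xe^{\xi_{\zeta-}}>0$. If $\kappa=0$ then $\zeta=\infty$ and
$\er^\downarrow(e^{(\gamma-p)\xi_s})=\er(e^{-p\xi_s})=e^{-cs}$. So
$e^{(\gamma-p)\xi_s+cs}$ is a positive martingale, and its paths are
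a.s.\ bounded. Thus $e^{\xi_s}$ tends to $0$ exponentially fast, which
gives $T_0=xA_\infty<\infty$ and $X_{T_0-}=0$.

\medskip
\noindent\textit{Proof of part $(ii)$.} By scaling we may take $x=1$.
Put
\[
Z_\epsilon=\frac{\p_1(t<m,\,I<\epsilon\mid\F_t)}{g(\epsilon)},\qquad Z=X_t^{-\gamma}.
\]
In view of~(\ref{htr}), we have to show that $Z_\epsilon\to Z$ in
$L^1(\p_1)$. By~(\ref{incl}) and~(\ref{markov}),
\[
1_{\{I_t\ge\epsilon\}}\frac{g(\epsilon/X_t)}{g(\epsilon)}\le Z_\epsilon\le
\frac{g(\epsilon/X_t)}{g(\epsilon)} ,
\]
and both bounds tend to $Z$ by~(\ref{rv}). As $Z$ is integrable,
$\e_1((Z-Z_\epsilon)^+)\to0$. Since
$|Z_\epsilon-Z|=2(Z-Z_\epsilon)^++Z_\epsilon-Z$, it remains, as in
Scheff\'e's lemma, to prove that
\begin{equation}\label{mass}
\limsup_{\epsilon\to0}\p_1(t<m\mid I<\epsilon)\le\p^\downarrow_1(t<T_0).
\end{equation}
For $t=0$ the right side is $1$, so let $t>0$. The change of variables
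$s=A_u$ and Lemma~\ref{bounds}$(i)$ give
\[
\int_0^\infty\e_1(X_s^{-q})\,\dd s=\int_0^\infty\er(e^{-q\xi_u}e^{\xi_u})\,\dd u
=\int_0^\infty e^{-cu}\,\dd u<\infty .
\]
So $\e_1(X_s^{-q})<\infty$ for almost every $s\in\,]0,t[$. Take such an
$s$. By~(\ref{incl}), the event $\{t<m,\,I<\epsilon\}$ is contained in
$\{J_s<\epsilon\}$. Hence, by Lemma~\ref{bounds}$(ii)$ and dominated
convergence,
\[
\p_1(t<m\mid I<\epsilon)\le\e_1\Big(\frac{g(\epsilon/X_s)}{g(\epsilon)}\Big)
\xrightarrow[\epsilon\to0]{}\e_1(X_s^{-\gamma})=\p_1^\downarrow(s<T_0).
\]
As $s\uparrow t$ along such times, the last term decreases to
$\p^\downarrow_1(t\le T_0)$, which equals $\p^\downarrow_1(t<T_0)$ by
Lemma~\ref{atoms}. This proves~(\ref{mass}).\qed

\begin{remark}\label{rem}
In case (b), it is asserted in~\cite{cr} that scaling extends the
finiteness of $\e_x(X_t^{-\gamma-1})$ from almost every $t$ to every
$t$. Scaling only shows that finiteness depends on $t/x$, and the
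assertion can fail. Let $\xi$ have drift $-1$ and jumps distributed as
a variable $W$, arriving at rate $3/2$. For $0<\delta<1$, with
probability $\delta^{3/2}$ it has no jump before time $\log(1/\delta)$,
and then $X_{1-\delta}=\delta$ under $\p_1$. The Markov and scaling
properties give
\[
\e_1(X_1^{-2})\ge\delta^{3/2}\,\e_\delta(X_\delta^{-2})=\delta^{-1/2}\,\e_1(X_1^{-2}),
\]
so this moment is infinite. Now choose $W$ with $\er(e^{-W})<1/3$ and
$\pr(W<-y)\sim by^{-2}e^{-y}$ as $y\to\infty$, for some $b>0$. Then
$\er(e^{-\xi_1})<1$, and by~\cite{kkm} the probability
$\pr(\inf_s\xi_s<-y)$ is asymptotically proportional to $y^{-2}e^{-y}$.
So (H') and (b) hold with $\gamma=1$. An additional step such as
Lemma~\ref{atoms} is therefore needed in the original argument as well.
\end{remark}

\section{Complements on the decomposition at the minimum}\label{compl}

We now drop (H'). We write $\theta_t$ for the shift operator and
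$\Sigma_a\omega=(a\omega_{s/a},\,s\ge0)$ for the scaling operator, which
maps $\p_x$ to $\p_{ax}$.

\subsection{Pre-minimum}

Theorem~3 of~\cite{cr} describes the pre-minimum process when $0$ is
regular for $]-\infty,0[$ and the downward ladder height process of
$\xi$ has an absolutely continuous renewal measure. That measure is
proportional to the law of $-\inf_s\xi_s$~\cite[Proposition~VI.17]{be},
which therefore has a density $\varphi$ on $]0,\infty[$. Under $\p_x$,
the minimum $I$ then has density
\[
k(x,a)=a^{-1}\varphi(\log(x/a)),\qquad0<a<x .
\]
The theorem is formulated for a version of $\varphi$ that is excessive
for $\xi$ killed below $0$, and we suppose such a version given. When
$0<k(x,a)<\infty$, let $\p_x^{\searrow a}$ be the corresponding
$h$-transform of $X$ killed at its entrance time $T_a^-$ into $]0,a[$.
Denoting its lifetime by $\zeta$, we have
\begin{equation}\label{htr2}
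k(x,a)\,\p_x^{\searrow a}(F,\,t<\zeta)=\e_x(k(X_t,a);\,F,\,t<T_a^-),\qquad F\in\F_t .
\end{equation}
As in~(\ref{htr}), optional stopping shows that this is the Lamperti
transform of the analogous $h$-transform of $\log x+\xi$, which is the
definition in~\cite{cr}. The proof given there uses excursion theory.
Ours is an instance of the familiar principle that killing at a last
exit time produces an $h$-transform; see~\cite{msw}.

\begin{teo}[Chaumont and Rivero]\label{teopre}
For $x>0$ and any bounded measurable functional $H$,
\begin{align*}
\e_x\big(H(X_s,s<m)\big)
&=\int_0^1\frac{\varphi(-\log v)}{v}\,\e_x^{\searrow vx}\big(H(X_s,s<\zeta)\big)\,\dd v\\
&=\int_0^1\frac{\varphi(-\log v)}{v}\,\e_{1/v}^{\searrow1}\big(H(vxX_{s/(vx)},s<vx\zeta)\big)\,\dd v .
\end{align*}
\end{teo}

\begin{proof}
Given $\F_t$, the variable $J_t$ has density $k(X_t,\cdot)$. So
$J_t\ne I_t$ a.s., and by~(\ref{incl}) the event $\{t<m\}$ is a.s.\
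equal to $\{J_t<I_t\}$, on which $I=J_t$. For $F\in\F_t$ it follows that
\[
\p_x(F,\,t<m,\,I\in\dd a)=\e_x(k(X_t,a);\,F,\,a<I_t)\,\dd a .
\]
The conditions $a<I_t$ and $t<T_a^-$ can differ only for $a=I_t$, and
the left side does not charge the set where $k(x,a)\in\{0,\infty\}$.
Hence~(\ref{htr2}) gives
\[
\p_x(F,\,t<m)=\int_0^xk(x,a)\,\p_x^{\searrow a}(F,\,t<\zeta)\,\dd a .
\]
The events $F\cap\{t<\zeta\}$, with $t\ge0$ and $F\in\F_t$, form a
$\pi$-system that generates the $\sigma$-field on killed paths. Setting
$a=vx$ gives the first equality. The second holds because $\Sigma_{vx}$
maps $\p_{1/v}^{\searrow1}$ to $\p_x^{\searrow vx}$, by~(\ref{htr2}).
\end{proof}

\subsection{Post-minimum}

Suppose instead that $\xi$ is non-lattice and $0<\er(\xi_1)<\infty$.
Theorem~4 of~\cite{cr} is formulated in terms of two known results.
First, by Caballero and Chaumont~\cite{cc}, $\p_x$ converges weakly in
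the Skorokhod topology, as $x\to0$, to a law $\p_{0+}$ under which
$X_0=0$. Second, by Millar~\cite{mi}, the post-minimum process of
$\xi$, measured from the minimum, is independent of that minimum.
By~(\ref{lamperti}), $Y=\Sigma_{1/I}\theta_mX$ is the Lamperti
transform of this process. So $Y$ is independent of $I$, and its law is
the same under every $\p_x$. The law $\mathbb{Q}^a$ of $\Sigma_aY$ is
therefore the conditional law of $\theta_mX$ given $I=a$.

We shall use the fact that a vanishing initial piece of path does not
affect a weak limit. The same idea serves in~\cite{ch,cd} for L\'evy
processes conditioned to stay positive. Precisely, let
$\omega_n\to\omega$ in the Skorokhod topology, with $\omega(0)=0$. Form
$\omega_n'$ by placing before $\omega_n$ a nonnegative piece of path
whose duration $d_n$ and supremum both tend to $0$. Then
\begin{equation}\label{concat}
\omega_n'\longrightarrow\omega .
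\end{equation}
Indeed, the time change $\lambda_n(s)=s+s\wedge d_n$ is within $d_n$ of
the identity. The paths $\omega_n'\circ\lambda_n$ and $\omega_n$ agree
on $[d_n,\infty[$, and both tend to $0$ uniformly on $[0,d_n]$.

\begin{teo}[Chaumont and Rivero]\label{teopost}
As $a\to0$, $\mathbb{Q}^a$ converges weakly to $\p_{0+}$. For each
$x>0$, so does the law of $\theta_mX$ under
$\p_x(\,\cdot\mid I<\epsilon)$ as $\epsilon\to0$.
\end{teo}

\begin{proof}
We work under $\p_1$ and fix $t>0$. Put
$m_t=\sup\{s\le t:X_s\wedge X_{s-}=I_t\}$ and
$Y^a=\Sigma_{a/I_t}\theta_{m_t}X$, so that $Y^a=\Sigma_aY$ on
$\{m\le t\}$. The path $Y^a$ begins with an $\F_t$-measurable piece
whose duration and supremum are proportional to $a$. It continues as
$\Sigma_{a/I_t}\theta_tX$, whose conditional law given $\F_t$ is
$\p_{aX_t/I_t}$, and this law tends to $\p_{0+}$ as $a\to0$. Let $H$ be
bounded and continuous. By~(\ref{concat}) and Skorokhod's
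representation theorem, $\e_1(H(Y^a)\mid\F_t)\to\e_{0+}(H)$ a.s. Hence
\[
\limsup_{a\to0}|\mathbb{Q}^a(H)-\e_{0+}(H)|\le2\|H\|_\infty\,\p_1(m>t),
\]
and the right side tends to $0$ as $t\to\infty$. The second assertion
follows, since the law in question is a mixture of the $\mathbb{Q}^a$
with $a<\epsilon$.
\end{proof}

\end{document}
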